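\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{prop}[twr]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[twr]{Remark}

\begin{document}

\title{On the Banach-Mazur Distance between Complex $\ell_p$ Spaces in Large Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact asymptotics of the Banach-Mazur distance between the complex spaces $\ell_p^n$ and $\ell_q^n$ for all $1\le p\le 2\le q\le\infty$. The distance is $(1+o(1))n^{\alpha}$, where $\alpha=\max\{\frac1p-\frac12,\frac12-\frac1q\}$. In particular, the complex cube (the polydisc) and its dual are at distance $(1+o(1))\sqrt n$. This confirms, in the asymptotic form, two conjectures of Kobos and Varivoda, and it remains true when all real-linear operators are allowed. Additionally, we show that the Sidon constant of complex bilinear forms in $n+n$ variables is $(1+o(1))\sqrt n$.
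\end{abstract}

\footnotetext{
\textbf{Keywords} Banach-Mazur Distance, Polydisc, Cross-Polytope, Littlewood's Inequality\\
\textbf{MSC Classification} 46B07, 52A21, 52A23, 60B20}

\section{Introduction}

Let $n\ge1$ be an integer and let $\mathbb K$ be one of the fields $\R$, $\C$. For $1\le p\le\infty$, the space $\mathbb K^n$ with the norm $\|\cdot\|_p$ is denoted by $\ell_p^n(\mathbb K)$. The \emph{Banach-Mazur distance} of two $n$-dimensional normed spaces $X,Y$ over $\mathbb K$ is
$$d_{BM}(X,Y)=\min\|A\|_{X\to Y}\,\|A^{-1}\|_{Y\to X},$$
where $A$ runs over the invertible $\mathbb K$-linear operators. For complex spaces one can also minimize over the larger set of real-linear operators. This gives the distance between the unit balls regarded as convex bodies in $\R^{2n}$, which we denote by $d^{\R}_{BM}(X,Y)$. Clearly $d^{\R}_{BM}\le d_{BM}$.

The order of magnitude of this distance is known in many situations. We refer to the monograph \cite{tomczak}, to the survey \cite{lassakszarek}, and to \cite{fny} for recent progress on the maximal distance to the cube. Sharp constants are much harder to obtain, even for the $\ell_p$ spaces. If $p$ and $q$ are on the same side of $2$, then the identity is optimal and the distance is $n^{|1/p-1/q|}$. If $p\le2\le q$, then by a theorem of Gurarii, Kadec and Macaev \cite{gkm} the distance is of order $n^\alpha$, where
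\begin{equation}\label{alpha}
\alpha=\max\left\{\frac1p-\frac12,\ \frac12-\frac1q\right\}.
\end{equation}
To our knowledge, the asymptotic constant has not been determined for any pair $p<2<q$, over either field. The basic case is that of the cube and the cross-polytope. Kobos and Varivoda \cite{kv1} proved that their distance is $\frac95$ in $\R^3$ and $2$ in $\R^4$. They also pointed out that projection constants give the asymptotic lower bound $\sqrt{2n/\pi}$, and left open whether this bound is sharp.

In a subsequent paper \cite{kv2} they suggested that the answer is much cleaner for complex scalars. The Fourier matrix gives
\begin{equation}\label{upper}
d_{BM}(\ell_p^n(\C),\ell_q^n(\C))\le n^\alpha
\end{equation}
in every dimension (see Lemma 2.1 in \cite{kv2} or Proposition 37.6 in \cite{tomczak}). They conjectured that $d_{BM}(\ell_1^n(\C),\ell_\infty^n(\C))=\sqrt n$ and, more generally, that (\ref{upper}) is always an equality. They proved the first conjecture for $n\le3$ and the second for $n=2$. The problem is raised again by Guillen and Kobzar \cite{guillen}. The best general lower bound known to us is $\frac{\sqrt\pi}{2}n^\alpha\approx0.886\,n^\alpha$, which follows from the sharp Khinchin inequality for Steinhaus variables \cite{sawa}. A theorem of Idel and Wolf \cite{idel}, proved by symplectic topology, says that every unitary matrix maps some vector with unimodular coordinates to another such vector. It implies that no unitary operator improves (\ref{upper}), but it does not apply to other operators.

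The main goal of this paper is to close the gap between the two bounds in large dimensions. We prove that for all fixed $1\le p\le2\le q\le\infty$
$$(1-o(1))\,n^\alpha\le d^{\R}_{BM}(\ell_p^n(\C),\ell_q^n(\C))\le d_{BM}(\ell_p^n(\C),\ell_q^n(\C))\le n^\alpha$$
(Theorem \ref{twrbm}). Thus both conjectures hold up to a factor $1+o(1)$, and the Fourier matrix is asymptotically optimal even among real-linear operators. We do not prove the exact equality for any new value of $n$.

Section \ref{sectwords} contains the tools. We split an arbitrary matrix into a \emph{local} part, which is essentially sparse, and a \emph{diffuse} part, whose entries are essentially small. Then we estimate alternating products of such matrices (Lemma \ref{lemwords}). Estimates of this kind are known in free probability when the random factors have independent entries or a permutation invariance \cite{anderson,au}, and the ultraproduct viewpoint appears in \cite{popa}. We need a version for dependent entries, and we derive it from the Gaussian Poincar\'e inequality.

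In Section \ref{sectwalk} we construct a random walk on the torus which drives a given quadratic form to a large value (Proposition \ref{propwalk}). The idea of optimizing by many small random steps comes from the work of Subag \cite{subag} and Montanari \cite{montanari} on spin glasses. A single step is produced by an iteration in the spirit of orthogonal approximate message passing \cite{maping}. Dudeja, Lu and Sen \cite{dudeja} analysed such iterations for nearly deterministic matrices, under assumptions of delocalization and approximate orthogonality. No such assumption is available for the inverse of an unknown optimal operator, and this is the main difficulty in our setting.

In Section \ref{sectbm} we prove the theorem on the Banach-Mazur distance. In Section \ref{sectlittlewood} we apply the same walk to the classical inequality of Littlewood \cite{littlewood} and show that every complex $n\times n$ matrix satisfies
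$$\sum_{k,l}|b_{kl}|\le(1+o(1))\sqrt n\,\|B\|_{\infty\to1}$$
(Theorem \ref{twrlittlewood}). Here the constant $1$ is optimal, while the Khinchin inequality gives $\frac{2}{\sqrt\pi}$.

Throughout the paper $\|B\|_{p\to q}$ is the norm of $B$ as an operator from $\ell_p^n(\C)$ to $\ell_q^n(\C)$, and $\|B\|=\|B\|_{2\to2}$. We write $\T$ for the unit circle and $\circ$ for the entrywise product of matrices.

\section{Alternating products of local and diffuse matrices}
\label{sectwords}

All vectors and matrices below are sequences indexed by $n$, and we suppress this index. We fix a free ultrafilter on $\mathbb N$, and \emph{inside the proofs the symbols $\lim$ and $o(1)$ refer to this ultrafilter}. A bounded sequence which tends to $c$ along every free ultrafilter converges to $c$, so the theorems concern ordinary limits. All constants, as well as the numbers of terms in sums and products of matrices, are independent of $n$.

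In this section matrices are real, of size $m\times m$ with $m=m(n)$. Random objects are functions of a standard Gaussian vector $g$ of arbitrary finite dimension, to which we add new coordinates when necessary. We put
$$\tau(Y)=\frac1m\tr Y,\qquad [Y]_r=\Big(\frac1m\,\E\sum_{k,l}|Y_{kl}|^r\Big)^{1/r}\quad(r=2,4),$$
and $[v]_2=[\diag v]_2$ for a vector $v$. We say that $Y$ is \emph{approximable} by a given class if for every $\delta>0$ there is $Y'$ in this class with $\lim[Y-Y']_2\le\delta$. We shall use the following terms.

\begin{itemize}
\item A matrix $Y$ is \emph{bounded} if $\|Y\|\le K$ almost surely, for a constant $K$. It is \emph{negligible} if $[Y]_2=o(1)$, and \emph{diffuse} if it is bounded and $[Y]_4=o(1)$.
\item A random vector is \emph{Lipschitz} if it is a $K$-Lipschitz function of $g$ with respect to the Euclidean norms, for a constant $K$. It is \emph{tame} if it is approximable by Lipschitz vectors.
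\item A matrix is \emph{elementary} if it is a sum of matrices $\diag(d)\Pi$, where $\Pi$ is a deterministic permutation matrix and $d$ is a Lipschitz vector with uniformly bounded coordinates.
\item A matrix is \emph{local} if it is bounded and approximable by elementary matrices. A local matrix $W$ is \emph{centered} if $\E W$ is negligible.
\end{itemize}

By K\"onig's edge-colouring theorem, a deterministic matrix with bounded entries is elementary exactly when it has a bounded number of non-zero entries in each row and column. Let us list some simple properties.

\begin{enumerate}[(P1)]
\item If $\|Y\|\le K$, then $[Y]_2,[Y]_4\le K$ and $[YY']_2,[Y'Y]_2\le K[Y']_2$. Such a matrix $Y$ is diffuse if and only if, for every $t>0$, the expected number of its entries with modulus greater than $t$ is $o(m)$. Hence a bounded matrix approximable by diffuse matrices is diffuse.
\item Sums, products, transposes and expectations of local matrices are local. By the Weierstrass theorem, so are continuous functions of symmetric deterministic local matrices. The product of a local and a diffuse matrix, in either order, is diffuse.
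\item If $S$ is deterministic and local, and $Y$ is deterministic with $[Y]_2=O(1)$ and $[Y]_4=o(1)$, then $\tau(SY)=o(1)$.
\item Tameness is preserved by sums, by bounded deterministic matrices and by Lipschitz functions applied to each coordinate. If $v,v'$ are tame, $v$ has uniformly bounded coordinates and $\E\sum_k(v'_k)^4=O(m)$, then $(v_kv'_k)_k$ is tame. For such $v$ the matrix $\diag v$ is local.
\end{enumerate}

Properties (P2) and (P3) are immediate for elementary matrices and follow in general by approximation. For (P4) we truncate the coordinates of $v'$ at a large constant level.

The first lemma is a concrete form of the conditional expectation in a tracial ultraproduct.

\begin{lem}\label{lemdec}
For every bounded deterministic matrix $Y$ there is a deterministic local matrix $\mathcal EY$ such that $Y-\mathcal EY$ is diffuse. If $Y$ is positive semidefinite, then $\mathcal EY$ can be chosen positive semidefinite.
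\end{lem}

\emph{Proof.} Deterministic sequences of matrices with $[\,\cdot\,]_2=O(1)$, taken modulo negligible ones, form a Hilbert space with the norm $\lim[\,\cdot\,]_2$. Let $\mathcal H$ be the closure of the elementary matrices in this space, and let $S$ be the orthogonal projection of $Y$ onto $\mathcal H$.

Suppose that $\|Y\|\le K$. For each $n$, let $\pi$ be the nearest point map, in the Hilbert-Schmidt norm, onto the convex set $\{\|\cdot\|\le K\}$, or onto its positive semidefinite part if $Y\ge0$. This map is $1$-Lipschitz and fixes $Y$. It is given by the continuous functional calculus, so it maps elementary matrices, and hence all of $\mathcal H$, into $\mathcal H$. Thus $\pi(S)\in\mathcal H$ is at least as close to $Y$ as $S$, which forces $\pi(S)=S$ in $\mathcal H$. We put $\mathcal EY=\pi(S)$.

The matrix $X=Y-\mathcal EY$ is bounded and orthogonal to $\mathcal H$. For $t>0$ let $X_t$ consist of the entries of $X$ with modulus greater than $t$. It is elementary, so $[X_t]_2^2=\tau(X_t^*X)=o(1)$. By (P1) the matrix $X$ is diffuse. \qed

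The classes of local and diffuse matrices are preserved by transposition and by multiplication by signed permutations and coordinate projections. Applying the corresponding averaging or projection to $\mathcal EY$, we can make it inherit from $Y$ each of the following properties: symmetry, a $2\times2$ block pattern, commutation with a signed permutation, and a relation $Y=RY$ or $Y=RYR$ with a coordinate projection $R$. Positivity is preserved in this process. We shall always make such a choice.

An \emph{alternating word} is a product of matrices, called \emph{letters}, which are alternately deterministic diffuse matrices and centered local matrices. The word may begin and end with letters of either kind. No independence of the letters is assumed.

\begin{lem}\label{lemwords}
An alternating word containing a local letter has negligible expectation. An alternating word containing a diffuse letter is diffuse.
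\end{lem}

\emph{Proof.} We replace the local letters one at a time by elementary matrices with mean zero, choosing each accuracy after the norms of the previous replacements are known. By (P1) and multilinearity, we can therefore assume that every local letter is $\diag(d)\Pi$, where $d$ is Lipschitz with bounded coordinates and $\E d=0$. Each permutation can be absorbed into the next letter, or dropped if there is none. Outer diffuse letters do not matter for the first statement, and outer local letters do not matter for the second. So let $D_j=\diag(d_j)$ be as above, let $X_j$ be deterministic and diffuse, and put
$$Y=D_1X_1D_2\cdots X_{r-1}D_r,\qquad Z=X_0YX_r.$$
We show by induction on $r\ge1$ that $\E Y$ is negligible and $Z$ is diffuse. In the inductive step we know that words which begin and end with a diffuse letter, and have fewer than $r$ local letters, are diffuse.

We use two standard facts about Lipschitz functions $\phi,\chi$ of $g$ (see \cite{chatterjee,pisier1}):
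$$\Cov(\phi,\chi)=\int_0^1\E\langle\nabla\phi(g_t),\nabla\chi(g)\rangle\,dt,\qquad \E(\phi-\E\phi)^4\le c\,\E\|\nabla\phi\|_2^4.$$
Here $c$ is an absolute constant and $g_t=tg+\sqrt{1-t^2}\,g'$, where $g'$ is an independent copy of $g$. Let $J_j$ be the Jacobian matrix of $d_j$. Its operator norm is bounded by a constant.

If $r=1$, then $\E Y=0$. If $r\ge2$, then $\E Y_{kl}$ is the covariance of the $k$-th coordinate of $d_1$ and the $(k,l)$ entry of $X_1D_2\cdots D_r$. The first fact and the product rule give
$$\E Y=\sum_{j=2}^r\int_0^1\E\Big[\big((J_1(g_t)J_j(g)^*)\circ F_j\big)F_j'\Big]dt,$$
where $F_j=X_1D_2\cdots X_{j-1}$ and $F'_j$ is the part of $Y$ to the right of $D_j$. The matrices $J_1(g_t)J_j(g)^*$ and $F_j'$ are bounded, and $F_j$ is diffuse by induction. The Cauchy-Schwarz inequality gives $[\Gamma\circ F]_2\le[\Gamma]_4[F]_4$ for any $\Gamma,F$. Hence $[\E Y]_2=o(1)$.

It follows that $\E Z$ is negligible and bounded, so it is diffuse. For $1\le j\le r$ let us now write $Z=P_jD_jP_j'$. Then $P_j$ is diffuse by induction, $P_j'$ is bounded, and
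$$\|\nabla Z_{kl}\|_2^2\le K\sum_{j=1}^r\sum_s(P_j)_{ks}^2(P'_j)_{sl}^2=K\sum_{j=1}^r\big((P_j\circ P_j)(P_j'\circ P_j')\big)_{kl}.$$
All row and column sums of $P'_j\circ P'_j$ are at most $\|P'_j\|^2$, so this matrix is bounded. The second fact yields
$$[Z-\E Z]_4^4\le K'\sum_{j=1}^r[P_j\circ P_j]_2^2=K'\sum_{j=1}^r[P_j]_4^4=o(1),$$
and the proof is finished. \qed

\section{Quadratic forms on the torus}
\label{sectwalk}

From now on $N=2n$ and $m=2N$. We identify $\C^N$ with $\R^m$, with the scalar product $\langle z,w\rangle=\re\sum_kz_k\overline{w_k}$. A complex $N\times N$ matrix is also regarded as a real $m\times m$ matrix. Then $\tau$ is $\frac1N$ times the real part of its complex trace, and it makes no difference in the definitions of Section \ref{sectwords} whether we use its real or its complex entries. A matrix is \emph{even} if it is block diagonal with respect to the splitting $\C^N=\C^n\oplus\C^n$, and \emph{odd} if both diagonal blocks vanish.

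With a real-linear operator $B$ on $\C^n$ we associate the symmetric odd matrix
\begin{equation}\label{dilation}
\bB=\begin{bmatrix}0&B\\B^*&0\end{bmatrix},\quad\text{for which}\quad\max_{\|z\|_\infty\le1}\frac1N\langle\bB z,z\rangle=\frac1n\|B\|_{\infty\to1}.
\end{equation}

A \emph{correlation matrix} is a complex positive semidefinite matrix with ones on the diagonal. We say that $\Psi$ is \emph{subordinate} to a correlation matrix $C$ if
\begin{equation}\label{subord}
\Psi_{kk}=1,\qquad\Psi_{kl}=\sum_{j\ge1}c_jC_{kl}|C_{kl}|^{2j}\quad(k\ne l),
\end{equation}
for some constants $c_j\ge0$ with $\sum c_j\le1$. In other words, $\Psi$ is a convex combination of matrices $C\circ H\circ\overline H$, where $H$ is either $I$ or an entrywise power of $C$. By the Schur product theorem, $\Psi$ is a correlation matrix and $\|\Psi\|\le\|C\|$. If $C$ is deterministic, local and even, then so is $\Psi$. In Section \ref{sectbm} we need only the case $C=\Psi=I$.

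\begin{prop}\label{propwalk}
Let $\bB$ be a deterministic, bounded, symmetric and odd matrix, let $C$ be a deterministic, local and even correlation matrix, and let $V\in\R$. Suppose that for every $\Psi$ subordinate to $C$ there are deterministic real matrices $T$ (odd) and $G$ (even) such that
$$T\text{ and }G-C\text{ are diffuse},\qquad T\Psi T^*\le G,\qquad\lim\tau(\bB T\Psi)\ge V.$$
Then
$$\lim\max_{z\in\T^N}\frac1N\langle\bB z,z\rangle\ge V.$$
\end{prop}

The idea is as follows. At a point of the torus we alternately apply $T$ and the reflection in the tangent space to a Gaussian vector, and we add up all the vectors obtained. The sum is tangent to the torus, because each vector appears together with its reflection. The tangent space has exactly half of the dimension, so the reflection has mean zero, and Lemma \ref{lemwords} removes all unwanted correlations.

\emph{Proof.} Put $\mathcal Q(z)=\frac1N\langle\bB z,z\rangle$, and let $\|\bB\|\le K$. Fix $\varepsilon\in(0,1)$ and an integer $L\ge2$. We call a random vector $u\in\T^N$ \emph{good} if it is tame and satisfies the two conditions below.

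\begin{enumerate}[(i)]
\item $\frac1N\sum_k|\E u_k^2|^2=o(1)$.
\item For every $a\in\mathbb Z$ there is a function $\varphi_a(\zeta)=\sum_{r-s=a}c_{rs}\zeta^r\overline\zeta^{\,s}$, where $r,s\ge0$, $c_{rs}\ge0$ and $\sum c_{rs}\le1$, such that
$$\frac1N\sum_{k\ne l}|C_{kl}|^2\,\big|\E(u_k\overline{u_l})^a-\varphi_a(C_{kl})\big|^2=o(1).$$
\end{enumerate}

The vector with independent uniform coordinates is good, with $\varphi_0=1$ and $\varphi_a=0$ for $a\ne0$. Indeed, it can be written as $(g_k/|g_k|)_k$ with complex Gaussian $g_k$, so it is approximable by the Lipschitz vectors $(g_k/\max\{|g_k|,\delta\})_k$.

\textbf{Claim.} For every good vector $u$ there is a good vector $u'$ such that
\begin{equation}\label{gain}
\lim\E\mathcal Q(u')\ge e^{-\varepsilon}\lim\E\mathcal Q(u)+\varepsilon\Big(1-\frac1L\Big)V-3K\varepsilon^{3/2}.
\end{equation}

The Claim can be applied any fixed number of times. Letting this number tend to infinity, we obtain
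$$\lim\max_{\T^N}\mathcal Q\ge\frac{\varepsilon(1-1/L)V-3K\varepsilon^{3/2}}{1-e^{-\varepsilon}},$$
and the proposition follows as $\varepsilon\to0$ and $L\to\infty$. We prove the Claim in four steps.

\textbf{Step 1: construction.} Let $\rho$ be the real-linear operator given by $(\rho h)_k=-u_k^2\overline{h_k}$. In the $k$-th coordinate it is the reflection in the tangent line $iu_k\R$. It is symmetric, orthogonal and even. It is local by (P4) and centered by (i).

The operator $\rho C\rho$ is complex-linear, with entries $(u_k\overline{u_l})^2\,\overline{C_{kl}}$. Put $\Psi_{kk}=1$ and $\Psi_{kl}=\overline{C_{kl}}\,\varphi_2(C_{kl})$ for $k\ne l$. Then $\Psi$ has the form (\ref{subord}), and by (ii) the local matrix
$$W=\rho C\rho-\Psi$$
is centered. Let $T$ and $G$ be the matrices provided by the assumption for this $\Psi$.

Let $h_1,\xi_1,\dots,\xi_{L-1}$ be centered Gaussian vectors in $\R^m$, independent of each other and of $u$. The vector $h_1$ has covariance $G$, and each $\xi_j$ has covariance $G-T\Psi T^*$. We define
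$$f_j=\rho h_j,\qquad h_{j+1}=Tf_j+\xi_j,\qquad h=\frac1{\sqrt L}\sum_{j=1}^Lh_j,\qquad w=\frac{h+\rho h}{2}.$$
Thus $w_k=iu_k\theta_k$, where $\theta_k=\re\big(\overline{iu_k}\,h_k\big)$ and, in this formula, $h_k$ is the $k$-th coordinate of $h$. Finally, we put
$$u_k'=u_k\exp(i\sqrt\varepsilon\,\theta_k).$$
Conditionally on $u$, the vectors $h_j,f_j,\theta$ are jointly Gaussian and centered, with bounded covariances. Their coordinates have bounded fourth moments, so by (P4) all these vectors are tame, and so is $u'$.

\textbf{Step 2: covariances.} Let us write the conditional covariance of $h_j$, given $u$, as $C+Z_j$. Then
\begin{equation}\label{covf}
\Cov(f_j\mid u)=\Psi+W+\rho Z_j\rho,
\end{equation}
and consequently
$$Z_1=G-C,\qquad Z_{j+1}=(G-C)+TWT^*+T\rho Z_j\rho T^*.$$
Hence $Z_j$ is even, and it is a sum of alternating words which begin and end with a diffuse letter. For $j'>j$ we have $\E[h_{j'}h_j^*\mid u]=(T\rho)^{j'-j}(C+Z_j)$. By Lemma \ref{lemwords} and (P2), these matrices and the matrices $Z_j$ are diffuse. Therefore $\Cov(h\mid u)-C$ is diffuse. For $\sigma_{kl}=\E[\theta_k\theta_l\mid u]$ this gives
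\begin{equation}\label{sigma}
\sigma_{kl}=\re(\overline{u_k}C_{kl}u_l)+\Delta_{kl},\qquad\frac1N\,\E\sum_{k,l}\Delta_{kl}^4=o(1).
\end{equation}
In particular, $\frac1N\E\sum_k(\sigma_{kk}-1)^2=o(1)$.

Next we compute $\E\mathcal Q(w)$. Let $v_1,\dots,v_{2L}$ be the sequence $h_1,f_1,\dots,h_L,f_L$, so that $w=\frac1{2\sqrt L}\sum_sv_s$. For $t>s$ we have
$$\E[v_tv_s^*\mid u]=M_{t-1}\cdots M_s\Cov(v_s\mid u),$$
where $M_s=\rho$ for odd $s$ and $M_s=T$ for even $s$. If $v_s=h_j$, then this matrix is $(\cdots\rho)(C+Z_j)$, and its expectation is negligible by Lemma \ref{lemwords}. If $v_s=f_j$, then by (\ref{covf}) it is $(\cdots T)(\Psi+W+\rho Z_j\rho)$. Again Lemma \ref{lemwords} applies to every term, with the single exception of the term $T\Psi$ for $t=s+1$. This exception occurs for $L-1$ values of $s$. The matrices $\Cov(v_s\mid u)$ are even and $\bB$ is odd, so the pairs with $t=s$ do not contribute to $\E\mathcal Q(w)$. Altogether,
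\begin{equation}\label{valuew}
\E\mathcal Q(w)=\frac{2(L-1)}{4LN}\tr(\bB T\Psi)+o(1)=\Big(1-\frac1L\Big)\tau(\bB T\Psi)+o(1).
\end{equation}

\textbf{Step 3: the vector $u'$ is good.} We have $\E[(u'_k)^2\mid u]=u_k^2e^{-2\varepsilon\sigma_{kk}}$, so (i) follows from (\ref{sigma}). For (ii), fix $a$ and put $\lambda=\varepsilon a^2/2$. Then
$$\E\big[(u'_k\overline{u'_l})^a\mid u\big]=(u_k\overline{u_l})^a\exp\big(-\lambda(\sigma_{kk}+\sigma_{ll}-2\sigma_{kl})\big).$$
The function $e^{-x}$ is $1$-Lipschitz for $x\ge0$. Hence, dropping $\Delta$ from (\ref{sigma}) changes the right-hand side by at most $\lambda(|\Delta_{kk}|+|\Delta_{ll}|+2|\Delta_{kl}|)$. This error has no effect on (ii), because $\sum_l|C_{kl}|^2\le\|C\|^2$ and, by the Cauchy-Schwarz inequality, $\frac1N\E\sum|C_{kl}|^2\Delta_{kl}^2=o(1)$. Without $\Delta$, the right-hand side equals
$$e^{-2\lambda}\sum_{r,s\ge0}\frac{\lambda^{r+s}}{r!\,s!}\,C_{kl}^r\,\overline{C_{kl}}^{\,s}\,(u_k\overline{u_l})^{a-r+s}.$$
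The coefficients of this series sum up to $1$. Taking expectations, we see that $u'$ satisfies (ii) with the function
$$e^{-2\lambda}\sum_{r,s\ge0}\frac{\lambda^{r+s}}{r!\,s!}\,\zeta^r\,\overline\zeta^{\,s}\,\varphi_{a-r+s}(\zeta),$$
which has the required form.

\textbf{Step 4: the gain.} Let $y=\E[u'\mid u]$, so that $y_k=u_ke^{-\varepsilon\sigma_{kk}/2}$. Write $u'=y+\sqrt\varepsilon\,w+e$. Both $w$ and $e$ have conditional mean zero. From $|e^{ix}-1-ix|\le x^2/2$ we get $\E|e_k|^2\le\frac34\varepsilon^2\,\E\sigma_{kk}^2$. By (\ref{sigma}),
$$\frac1N\E\|y-e^{-\varepsilon/2}u\|_2^2=o(1),\qquad\frac1N\E\|w\|_2^2=1+o(1),\qquad\frac1N\E\|e\|_2^2\le\varepsilon^2+o(1).$$
It follows that
$$\E\mathcal Q(u')=\E\mathcal Q(y)+\E\mathcal Q(\sqrt\varepsilon\,w+e)\ge e^{-\varepsilon}\,\E\mathcal Q(u)+\varepsilon\,\E\mathcal Q(w)-3K\varepsilon^{3/2}+o(1).$$
Together with (\ref{valuew}), this proves (\ref{gain}). \qed

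\section{Banach-Mazur distance between complex $\ell_p$ spaces}
\label{sectbm}

In this section we apply Proposition \ref{propwalk} to the inverse of an optimal operator. This inverse need not be bounded, so we first delete a small proportion of its rows and columns. For this we use the factorization form of Grothendieck's theorem (see Section 2 in \cite{pisier2}), together with the fact that both Grothendieck constants are less than $2$.

\begin{lem}\label{lemgroth}
Every $r\times r$ matrix $B$ over $\mathbb K$ can be written as $B=D_1UD_2$, where $\|U\|\le1$ and $D_1,D_2$ are non-negative diagonal matrices with
$$\tr D_j^2\le2\,\|B\|_{\ell^r_\infty(\mathbb K)\to\ell^r_1(\mathbb K)}\qquad(j=1,2).$$
\end{lem}

We can now prove the main result of the paper.

\begin{twr}\label{twrbm}
Let $1\le p\le2\le q\le\infty$ and let $\alpha$ be given by (\ref{alpha}). Then
$$\lim_{n\to\infty}\frac{d_{BM}(\ell_p^n(\C),\ell_q^n(\C))}{n^\alpha}=\lim_{n\to\infty}\frac{d^{\R}_{BM}(\ell_p^n(\C),\ell_q^n(\C))}{n^\alpha}=1.$$
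In particular, $d_{BM}(\ell_1^n(\C),\ell_\infty^n(\C))=(1+o(1))\sqrt n$.
\end{twr}

\emph{Proof.} In view of (\ref{upper}), it is enough to bound $d=d^{\R}_{BM}(\ell_p^n(\C),\ell_q^n(\C))$ from below. Passing to the dual spaces if necessary, we can assume that $\alpha=\frac1p-\frac12$. Let $A$ be a real-linear operator realizing $d$, normalized by $\|A\|_{p\to q}=n^{1/q-1/2}$, and let $B=A^{-1}$.

If $q=2$, then by the parallelogram law there is $x\in\{-1,1\}^n$ with $\|Ax\|_2\le\sqrt n$, and so $d\ge n^{1/p-1/2}$. From now on we suppose that $q>2$, and we put $\gamma=1-\frac2q\in(0,1]$. H\"older's inequality gives $\|B\|_{\infty\to1}\le n^{1-1/p+1/q}\|B\|_{q\to p}$, and therefore
$$\frac1n\|B\|_{\infty\to1}\le\frac{d}{n^\alpha}\le1.$$
Our goal is to prove that $\lim\frac1n\|B\|_{\infty\to1}\ge1$.

Let $\bB$ be as in (\ref{dilation}), and let $\bA=\bB^{-1}$, which is the odd matrix with blocks $A^*$ and $A$. Each of the $2n$ real columns of $A$ has norm at most $n^{1/q-1/2}$ in $\ell_q^n(\C)$. By H\"older's inequality its Euclidean norm is at most $1$, and the squares of any $r$ of its entries sum up to at most $(r/n)^\gamma$. Consequently,
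\begin{equation}\label{flat}
[\bA]_2\le1,\qquad[\bA]_4=o(1),\qquad[P\bA]_2^2\le\tau(P)+\tfrac12\big(4\tau(P)\big)^\gamma\le3\tau(P)^\gamma
\end{equation}
for every coordinate projection $P$ in $\R^m$.

The real cube $[-1,1]^{2n}$ lies in the polydisc of radius $\sqrt2$. Thus the norm of $B$ from $\ell_\infty^{2n}(\R)$ to $\ell_1^{2n}(\R)$ is at most $2n$. By Lemma \ref{lemgroth} we can write $\bB=DUD$, where $\|U\|\le1$ and $D$ is a non-negative diagonal matrix with $\tau(D^2)\le2$. For $M>0$, let $R_M$ be the projection onto the coordinates in which $D$ is at most $M$. Then $\tau(I-R_M)\le2M^{-2}$.

For constants $M'\ge M$ we consider the bounded odd matrices
$$\bB'=R_{M'}\bB R_{M'},\qquad Y=R_M\bB'.$$
Since $\bB\bA=I$, we have
$$I-Y\bA=(I-R_M)+(R_MDU)\,D\,(I-R_{M'})\bA.$$
Here $\|R_MDU\|\le M$. By the Cauchy-Schwarz inequality and (\ref{flat}), every matrix $S$ satisfies
\begin{equation}\label{almostinverse}
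|\tau(S(I-Y\bA))|\le\big(2M^{-2}+4M(M')^{-\gamma}\big)\|S\|.
\end{equation}
We fix $\kappa\in(0,1)$ and choose first $M$ and then $M'$ so large that the expression in the brackets on the right is at most $\kappa$.

Using Lemma \ref{lemdec}, we define
$$X=Y-\mathcal EY,\qquad Z=\big(\mathcal E(XX^*)+\kappa I\big)^{1/2},$$
$$T=Z^{-1}X,\qquad G=Z^{-1}(XX^*+\kappa I)Z^{-1}.$$
The matrices $Z$ and $Z^{-1}$ are local and even, they commute with $R_M$, and $\|Z^{-1}\|\le\kappa^{-1/2}$. The matrix $T$ is diffuse and odd, and $T=R_MT$. Moreover, $TT^*\le G$, and the matrix
$$G-I=Z^{-1}\big(XX^*-\mathcal E(XX^*)\big)Z^{-1}$$
is diffuse. In particular, $[T]_2^2\le\tau(G)=1+o(1)$ by (P3).

Now we use the fact that $B$ is the inverse of a matrix with small entries. By (\ref{flat}) and (P3) we have $\tau(Z^{-1}(\mathcal EY)\bA)=o(1)$. Hence (\ref{almostinverse}) with $S=Z^{-1}$ gives
$$\tau(Z^{-1})\le\tau(Z^{-1}Y\bA)+\sqrt\kappa=\tau(T\bA)+\sqrt\kappa+o(1)\le1+\sqrt\kappa+o(1).$$
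Since $\tau(Z)\tau(Z^{-1})\ge1$, it follows that $\lim\tau(Z)\ge1-\sqrt\kappa$. Applying (P3) two more times, we obtain
$$\tau(\bB'T)=\tau(Y^*T)=\tau(Z^{-1}XX^*)+o(1)=\tau(Z-\kappa Z^{-1})+o(1)\ge1-2\sqrt\kappa+o(1).$$

The only matrix subordinate to $C=I$ is $\Psi=I$. Thus Proposition \ref{propwalk} applies to $\bB'$ with $V=1-2\sqrt\kappa$. The projection $R_{M'}$ maps the torus into the polydisc, so by (\ref{dilation})
$$\lim\frac1n\|B\|_{\infty\to1}\ge\lim\max_{z\in\T^N}\frac1N\langle\bB'z,z\rangle\ge1-2\sqrt\kappa.$$
Letting $\kappa\to0$ finishes the proof. \qed

\begin{remark}\label{remspencer}
The conjecture on $\ell_1^n(\C)$ and $\ell_\infty^n(\C)$ was derived in \cite{kv2} from a conjectured complex form of Spencer's theorem: if all entries of a complex $n\times n$ matrix $A$ have modulus at most $1$, then $\|Ax\|_\infty\le\sqrt n$ for some $x\in\T^n$. Theorem \ref{twrbm} gives an averaged version of this statement. There is always a vector $x$ with $\|Ax\|_\infty\le\sqrt n$ whose coordinates have average modulus at least $1-o(1)$.
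\end{remark}

\section{Littlewood's inequality for complex bilinear forms}
\label{sectlittlewood}

Let $s_n$ be the smallest constant such that
$$\sum_{k,l}|b_{kl}|\le s_n\|B\|_{\infty\to1}$$
for every complex $n\times n$ matrix $B=(b_{kl})$. This is the Sidon constant of the characters $x_ky_l$ on $\T^n\times\T^n$. The Fourier matrix gives $s_n\ge\sqrt n$, and Littlewood's argument combined with \cite{sawa} gives $s_n\le\frac2{\sqrt\pi}\sqrt n$. In this section we show that the lower bound is asymptotically sharp.

Here $B$ has no inverse with small entries, and we have to let the coordinates of the walk be correlated. The following lemma shows that the resulting matrices $\Psi$ cause no loss.

\begin{lem}\label{lemfidelity}
Let $C$ be a correlation matrix, let $\Psi$ be subordinate to $C$, and let $a=\diag(a_k)$, $b=\diag(b_k)$ be non-negative diagonal matrices. Then, for the complex trace,
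$$\tr\,(aCb\,\Psi\,bCa)^{1/2}\ge\sum_ka_kb_k.$$
\end{lem}

\emph{Proof.} The left-hand side is concave in $\Psi$, so we can assume that $\Psi=C\circ H\circ\overline H$ for a correlation matrix $H$. Write $C_{kl}=v_k^*v_l$ and $H_{kl}=\eta_k^*\eta_l$ with unit vectors $v_k,\eta_k$, and let $V$ be the matrix with columns $v_k$. Put
$$\phi_k=v_k\otimes\eta_k,\qquad P=\sum_ka_k^2\phi_k\phi_k^*,\qquad Q=\sum_kb_k\phi_k\phi_k^*.$$
The partial traces of $P$ and $Q^2$ over the second factor are
$$P_0=Va^2V^*,\qquad Q_0=\sum_{k,l}b_kb_lC_{kl}|H_{kl}|^2v_kv_l^*=Vb\,\Psi\,bV^*.$$
The matrix $aCb\Psi bCa=aV^*Q_0Va$ has the same non-zero eigenvalues as $P_0^{1/2}Q_0P_0^{1/2}$. Hence the left-hand side of the inequality is the \emph{fidelity} $F(P_0,Q_0)$, defined as the trace norm of $P_0^{1/2}Q_0^{1/2}$. The fidelity of two positive semidefinite matrices does not decrease under a partial trace (Theorem 9.6 in \cite{nielsen}). Therefore
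$$F(P_0,Q_0)\ge F(P,Q^2)\ge\tr(P^{1/2}Q)=\sum_kb_k\,\phi_k^*P^{1/2}\phi_k.$$
Finally, $P\ge a_k^2\phi_k\phi_k^*$ and the square root is operator monotone, so $\phi_k^*P^{1/2}\phi_k\ge a_k$. \qed

\begin{twr}\label{twrlittlewood}
We have $\lim_{n\to\infty}s_n/\sqrt n=1$.
\end{twr}

\emph{Proof.} Let $B$ be an extremal matrix with $\|B\|_{\infty\to1}=n$. We have to show that $\lim n^{-3/2}\sum|b_{kl}|\le1$. All matrices in this proof are complex, and we fix constants $M>0$ and $\kappa\in(0,1)$.

Write $B=D_1UD_2$ as in Lemma \ref{lemgroth}, so that $\tr D_j^2\le2n$. We replace by zero the rows in which $D_1$ exceeds $M$ and the columns in which $D_2$ exceeds $M$. The resulting matrix $B'$ is bounded and $\|B'\|_{\infty\to1}\le n$. The $k$-th row of $B$ has $\ell_1$ norm at most $(D_1)_{kk}\sqrt{2n}$, and the entries of $D_1$ exceeding $M$ sum up to at most $2n/M$. The same holds for the columns, so the deleted entries have total modulus at most $6n^{3/2}/M$.

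Let $\bB'$ be associated with $B'$ as in (\ref{dilation}), and let $X=\bB'-\mathcal E\bB'$. This matrix is Hermitian, odd and diffuse. The entries of an elementary matrix have total modulus $O(n)$, so by approximation those of $\mathcal E\bB'$ have total modulus $o(n^{3/2})$. Thus
\begin{equation}\label{mass}
\sum_{k,l}|b_{kl}|\le\frac12\sum_{k,l}|X_{kl}|+\Big(\frac6M+o(1)\Big)n^{3/2}.
\end{equation}

The function
$$\frac12\sum_{k,l}\frac{|X_{kl}|^2}{t_kt_l}+\sum_k\Big(t_k+\frac\kappa{t_k}\Big)$$
attains its minimum on $(0,\infty)^N$. At a minimizer we have
\begin{equation}\label{scaling}
t_k^2=\kappa+\sum_l\frac{|X_{kl}|^2}{t_l}\qquad(1\le k\le N).
\end{equation}
In particular $t_k\ge\sqrt\kappa$, and hence the numbers $t_k$ are also bounded from above by a constant. Let $S=\diag(t_k)$. By (\ref{scaling}),
$$G=S^{-1}(XS^{-1}X+\kappa I)S^{-1}$$
is a bounded even correlation matrix.

The diagonal of a diffuse matrix is negligible, so the diagonal of $\mathcal EG$ differs from $I$ by a negligible matrix. We multiply $\mathcal EG$ on both sides by the diagonal matrix with entries $\max\{1,(\mathcal EG)_{kk}\}^{-1/2}$, and then increase the diagonal entries to $1$. This changes $\mathcal EG$ by a negligible matrix. We obtain a local even correlation matrix $C$ such that $G-C$ is diffuse.

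Given $\Psi$ subordinate to $C$, we put
$$Y=SCS^{1/2},\qquad R=(Y^*\Psi Y+\kappa^2I)^{-1/2}Y^*,\qquad T=S^{-1}XS^{-1/2}R.$$
The matrix $R$ is local and even, and $R\Psi R^*\le I$. Hence $T$ is diffuse and odd, and $T\Psi T^*\le G$. By (P3),
\begin{align*}
\tau(\bB'T\Psi)&=\tau(XT\Psi)+o(1)=\tau\big((SGS-\kappa I)S^{-1/2}R\Psi\big)+o(1)\\
&=\tau(R\Psi Y)-\kappa\,\tau(S^{-1/2}R\Psi)+o(1).
\end{align*}
Since $\|R\Psi^{1/2}\|\le1$ and $[\Psi^{1/2}]_2=1$, the subtracted term is at most $\kappa^{3/4}$. The inequality $x^2/\sqrt{x^2+\kappa^2}\ge x-\kappa$ and Lemma \ref{lemfidelity}, with $a=S^{1/2}$ and $b=S$, give
$$\tau(R\Psi Y)\ge\tau\big((Y^*\Psi Y)^{1/2}\big)-\kappa\ge\frac1N\sum_kt_k^{3/2}-\kappa\ge t^{3/2}-\kappa,$$
where $t=\frac1N\sum_kt_k$. This bound does not depend on $\Psi$. By Proposition \ref{propwalk} and (\ref{dilation}), we conclude that
$$\lim t^{3/2}\le1+2\kappa^{3/4}.$$

It remains to compare $t$ with the entries of $X$. By (\ref{scaling}) we have $\sum_{k,l}|X_{kl}|^2/(t_kt_l)\le Nt$. The sum of $t_kt_l$ over the positions in the two off-diagonal blocks is at most $2n^2t^2$. The Cauchy-Schwarz inequality now yields
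$$\sum_{k,l}|X_{kl}|\le(2nt)^{1/2}(2n^2t^2)^{1/2}=2n^{3/2}t^{3/2}.$$
By (\ref{mass}) we get $\lim n^{-3/2}\sum|b_{kl}|\le1+2\kappa^{3/4}+6/M$. The conclusion follows as $\kappa\to0$ and $M\to\infty$. \qed

By duality, Theorem \ref{twrlittlewood} says that every complex $n\times n$ matrix with entries of modulus at most $1$ is $(1+o(1))\sqrt n$ times a convex combination of matrices $xy^*$ with $x,y\in\T^n$.

Our proofs give no explicit rate of convergence. We do not know whether equality holds in (\ref{upper}) for all large $n$, or whether the vector $x$ in Remark \ref{remspencer} can be taken in $\T^n$ at the cost of a factor $1+o(1)$. The method also does not give the asymptotic constant for the real cube and cross-polytope, since the set $\{-1,1\}^n$ has no tangent directions along which the walk could move. It would be interesting to know whether the ratio $d_{BM}(\ell_1^n(\R),\ell_\infty^n(\R))/\sqrt n$ has a limit.

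\end{document}
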